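# The cluster multiplication theorem for skew-symmetric quantum cluster algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ding and Zhang proved a quantum cluster multiplication theorem for acyclic quivers. We remove the acyclicity hypothesis. For any quiver with polynomial potential over a finite field, we define quantum characters of objects and of triangles in the cluster category. They lie in the quantum upper cluster algebra and compute the quantum cluster monomials. We prove that the characters of the triangles in Ext¹(M,N) and in Ext¹(N,M) are Fourier transforms of each other. This gives a multiplication formula for every subspace of the extension space. For an acyclic quiver, one choice of subspace gives the Chen–Ding–Zhang formula.

## 1. Introduction

### 1.1. Known results

The classical multiplication theorem expresses a product of two cluster characters through the middle terms of the non-split triangles in both directions. It is due to Caldero–Keller [CK] in finite type, to Hubery and Xiao–Xu for affine and acyclic quivers, and to Palu [Pa] for 2-Calabi–Yau categories. Keller–Plamondon–Qin [KPQ] refined it to arbitrary subspaces of Ext¹. The quantum results are of three kinds.

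* **Hereditary categories.** Chen–Ding–Zhang [CDZ, Theorems 5.7 and 7.4] proved a quantum formula for the Rupel–Qin characters of acyclic valued quivers. Xu–Yang treated weighted projective lines (see the introduction of [XXY]). Recently Fu–Zhang [FZ] recast the formula and used it to realize acyclic quantum cluster algebras by Hall algebras. Shen–Xiao–Xu [SXX] lifted it to sheaves, again for acyclic quivers.
* **Weighted functions.** Chen–Xiao–Xu [CXX] and Xiao–Xu–Yang [XXY] proved formulas in 2-Calabi–Yau categories. They insert weights that balance the identity separately for each pair of submodules. The resulting terms are not shown in general to lie in a quantum cluster algebra. In [CXX], the definition of a general quantum cluster character is left open, as is the question whether suitable weights compute quantum cluster variables.
* **Cluster monomials.** Following Kontsevich–Soibelman [KS] and Nagao [Na], Efimov [Ef] and Davison [Da] expressed quantum cluster monomials through vanishing cycles. These formulas concern reachable rigid objects.

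### 1.2. Setting

Let $k=\mathbb F_q$, $v=\sqrt q$ and $D=\operatorname{Hom}_k(-,k)$. Let $\psi$ be a nontrivial additive character of $k$. Let $Q$ be **any** finite quiver on $\{1,\dots,n\}$ without loops or 2-cycles. Put
$$\langle e,e'\rangle=e\cdot e'-\sum_{i\to j}e_ie'_j,\qquad b_{ij}=\#(i\to j)-\#(j\to i).$$
Let $\tilde B$ be an integer $m\times n$ matrix with top block $B=(b_{ij})$. View $\mathbb Z^n\subset\mathbb Z^m$, with standard basis $\epsilon_i$. Let $\Lambda$ be a rational skew form with $\Lambda(\tilde Be,\beta)=e\cdot\beta$.

The quantum torus $\mathcal T$ has $\mathbb C$-basis $X^\beta$, $\beta\in\mathbb Z^m$, with $X^\beta X^{\beta'}=v^{\Lambda(\beta,\beta')}X^{\beta+\beta'}$. The quantum upper cluster algebra $\mathcal U$ is the intersection of the quantum tori of all seeds.

Let $A=kQ$, with paths composed from right to left. Let $W$ be any finite linear combination of oriented cycles. Let $\Gamma$ be the complete Ginzburg dg algebra, $J=H^0\Gamma$ the Jacobian algebra, and $\mathcal C$ the cluster category [Am, Pl].

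Let $\mathcal C_0$ consist of the cones $M$ of morphisms in $\operatorname{add}\Gamma$ for which $\bar M=\operatorname{Hom}_{\mathcal C}(\Gamma,M)$ is finite-dimensional. If $\dim J<\infty$, then $\mathcal C_0=\mathcal C$.

Each $M\in\mathcal C_0$ is the cone of $\Gamma\otimes_Af$, for a map $f$ between finite sums of the modules $Ae_i$, and $\bar M=\operatorname{coker}(J\otimes f)$. Indeed, since $\dim\bar M<\infty$, truncating a presentation at high order only composes it with an automorphism. For $M,N\in\mathcal C_0$, fix such presentations
$$f:P_1\to P_0,\qquad g:P_1'\to P_0'.$$
Their indices are $\gamma=[P_0]-[P_1]$ and $\gamma'=[P'_0]-[P'_1]$ in $\mathbb Z^n$. Put
$$\mathbb E(M,N)=\operatorname{coker}\big(\operatorname{Hom}(P_0,\bar N)\to\operatorname{Hom}(P_1,\bar N)\big),\qquad d=\dim\mathbb E(M,N),\qquad \lambda=\Lambda(\gamma,\gamma').$$
Write $\operatorname{Ext}^1$ for $\operatorname{Ext}^1_{\mathcal C}$. There is an exact sequence ([Am, §2], [Pl, §2]; see also §4)
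$$0\to\mathbb E(M,N)\to\operatorname{Ext}^1(M,N)\to D\mathbb E(N,M)\to0.\tag{1}$$
For $\xi\in\operatorname{Ext}^1(M,N)$, let $R_\xi$ be the middle term of the triangle $N\to R_\xi\to M\xrightarrow{\xi}N[1]$.

In §2 we attach to each representation $E$ a number $w(E)$, a Frobenius trace on the vanishing cycles of $\operatorname{tr}W$. Define
$$\mathsf x(\gamma,e)=v^{\langle e,e\rangle-\gamma\cdot e}X^{-\gamma+\tilde Be},\qquad X_M=\sum_{\bar M\twoheadrightarrow E}w(E)\,\mathsf x(\gamma,\underline{\dim}E),$$
where the sum is over quotient modules. If $W=0$, then $w=1$. For acyclic $Q$, the element $X_M$ is therefore the character used in [CDZ].

We say that $M$ *represents a cluster monomial* if its classical character
$$\sum_e\chi(\operatorname{Gr}^e(\bar M\otimes\bar k))\,x^{-\gamma+\tilde Be}$$
is a cluster monomial. Here $\operatorname{Gr}^e$ parametrizes quotients, and Laurent monomials in the frozen variables are allowed as factors. Reachable rigid objects have this property [DWZ, Pl].

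For every $Q$, any finite set of cluster monomials is represented for a suitable $(k,W)$. To see this, take the representations over $\mathbb C$ given by [DWZ, Theorem 5.1]. Truncate the potential and the presentations at high order, and specialize at a general closed point of a finitely generated ring of definition. These steps preserve the cokernels and the Euler characteristics.

### 1.3. Results

**Theorem A (characters of objects).** Let $M,N\in\mathcal C_0$.

1. $X_M\in\mathcal U$.
2. If $M$ represents a cluster monomial, then $X_M$ is the corresponding quantum cluster monomial.
3. $X_MX_N=v^\lambda q^{-d}\sum_{\xi\in\mathbb E(M,N)}X_{R_\xi}$.

Formula (4) below defines a character $Z_\xi$ for each $\xi\in\operatorname{Ext}^1(M,N)$. Exchanging $M$ and $N$ gives $Z'_\eta$ for $\eta\in\operatorname{Ext}^1(N,M)$.

**Theorem B (characters of triangles).** Let $M,N\in\mathcal C_0$.

1. $Z_\xi\in\mathcal U$.
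2. $Z_\xi$ is a weighted count of the quotients of $\bar R_\xi$:
$$Z_\xi=\sum_{\bar R_\xi\twoheadrightarrow E}\omega_\xi(E)X^{\beta_\xi+\tilde B\,\underline{\dim}E}.$$
Here $\omega_\xi(E)\in\mathbb C$, and $\beta_\xi$ agrees with $-\operatorname{ind}R_\xi$ in its first $n$ coordinates. If $\mathbb E(N,M)=0$, then $Z_\xi=X_{R_\xi}$.
3. If $R_\xi$ represents a cluster monomial, then $Z_\xi$ is the corresponding quantum cluster monomial, up to a frozen factor and the explicit scalar (9).
4. $Z_0=v^\lambda X_NX_M$ and $Z'_0=v^{-\lambda}X_MX_N$.
5. **Fourier duality.** For the explicit perfect pairing (8),
$$Z'_\eta=q^{-d}\sum_{\xi\in\operatorname{Ext}^1(M,N)}\psi\big((\xi,\eta)\big)\,Z_\xi .$$

**Theorem C (multiplication theorem).** For all $M,N\in\mathcal C_0$ and every subspace $V\subseteq\operatorname{Ext}^1(N,M)$,
$$\boxed{(q^{\dim V}-1)\,v^{-\lambda}X_MX_N=\sum_{0\ne\eta\in V}Z'_\eta+q^{\dim V-d}\sum_{\xi\in\operatorname{Ext}^1(M,N)\setminus V^\perp}Z_\xi .}$$

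*Proof from Theorem B.* Part 5 gives
$$q^{\dim V}Z'_0=q^{\dim V-d}\sum_\xi Z_\xi,\qquad \sum_{\eta\in V}Z'_\eta=q^{\dim V-d}\sum_{\xi\in V^\perp}Z_\xi .$$
Subtract and use part 4. ∎

For $V=\operatorname{Ext}^1(N,M)$, this is a quantum analogue of the Caldero–Keller–Palu formula. For general $V$, it is an analogue of the formula in [KPQ]. In §8 we show that [CDZ, Theorem 7.4], for ordinary quivers, is exactly the case where $Q$ is acyclic and $V=\operatorname{Hom}(N,\tau M)$.

Theorems B and C are the main new results. Theorem A(1) and A(3) extend the character theory to non-rigid objects of non-acyclic quivers. Theorem A(2) is a finite-field counterpart of [Ef, Da].

**Scope.** The element $Z_\xi$ is attached to a triangle, using the chosen presentations. Part 4 shows that it cannot depend on the middle term alone. We do not use or claim a comparison of (8) with the Calabi–Yau pairing, or a limit $q\to1$ for non-rigid objects. Valued quivers are treated only in the acyclic case (§8).

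## 2. Vanishing-cycle weights

Let $\mathcal O=k[[s]]$. Fix a prime $\ell\nmid q$, an isomorphism $\bar{\mathbb Q}_\ell\cong\mathbb C$, and a lift $\sigma$ of geometric Frobenius to the Galois group of $k((s))$.

Let $\mathcal Y$ be a separated $\mathcal O$-scheme of finite type with a regular function $\Phi$. Put
$$\phi^{\mathcal Y}_\Phi(y)=\operatorname{tr}\big(\sigma,\ R\Psi(\mathcal L_\psi(\Phi/s))_y\big),\qquad y\in\mathcal Y(k).$$
Here $\mathcal L_\psi$ is the Artin–Schreier sheaf and $R\Psi$ is the nearby cycles functor. For a $k$-variety $Y$, we take $\mathcal Y=Y_{\mathcal O}$ and omit the superscript.

We use the following standard theorems, combined with the trace formula.

**(V1)** If $\pi:\mathcal Y'\to\mathcal Y$ is smooth at $y$, then $\phi_{\Phi\pi}^{\mathcal Y'}(y)=\phi_\Phi^{\mathcal Y}(\pi y)$ [SGA7, XIII]. In particular, $\phi_0=1$ on smooth varieties.

**(V2)** If $\pi:\mathcal Y\to\mathcal B$ is proper, then $R\Psi$ commutes with $R\pi_*$ [SGA7, XIII]. Hence, for fixed $\mathcal B$ and $z\in\mathcal B(k)$, the sum $\sum_{\pi y=z}\phi^{\mathcal Y}_\Phi(y)$ depends only on the generic fibre of $(\mathcal Y,\pi,\Phi)$.

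**(V3)** On a product, $\phi_{\Phi_1\oplus\Phi_2}(y_1,y_2)=\phi_{\Phi_1}(y_1)\phi_{\Phi_2}(y_2)$ [Il, Theorem 4.7].

**(V4)** Let $\mathbb G_m$ act linearly on $Y=Y^-\oplus Y^0\oplus Y^+$, decomposed by the signs of the weights. Let $\Phi$ be invariant. For $y\in Y^0(k)$, the average of $\phi_\Phi$ over $y+Y^+(k)$ is $\phi_{\Phi|Y^0}(y)$.

Property (V4) is a form of the integral identity of [KS]. It follows from Richarz's theorem that, on $\mathbb G_m$-equivariant complexes, $R\Psi$ commutes with restriction to $Y^0\oplus Y^+$ followed by $!$-pushforward to $Y^0$ [Ri], [HR, Theorem 6.1]. One only has to note that $\Phi$ is constant on the fibres of this projection.

**Lemma 1.** Let $U$ be a finite-dimensional vector space, $u:Y\to U$ a morphism, and $\Phi_0$ a function on $Y$. Put $\Phi(y,b)=\Phi_0(y)+b(u(y))$ on $Y\times DU$, and
$$\mathcal Y=\{(y,z):u(y)+sz=0\}\subset(Y\times U)_{\mathcal O}.$$
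Then
$$|U|^{-1}\sum_{b\in DU}\psi(b(z))\,\phi_\Phi(y,b)=\phi^{\mathcal Y}_{\Phi_0}(y,z),$$
where the right side is $0$ if $u(y)\ne0$.

*Proof.* Let $F$ be the unshifted Fourier–Deligne transform relative to $Y$. On the generic fibre, $F\mathcal L_\psi(\Phi/s)$ is the sheaf $\mathcal L_\psi(\Phi_0/s)$ on $\mathcal Y$, shifted and twisted by $[-2\dim U](-\dim U)$. So it suffices to show that $F$ commutes with $R\Psi$.

The transform is invertible, and the forget-supports map $F_!\to F_*$ is an isomorphism [La, 1.2.2.1, 1.3.1.1]. The natural Galois-equivariant maps
$$F_!R\Psi K\to R\Psi F_!K\cong R\Psi F_*K\to F_*R\Psi K$$
compose to the forget-supports map. Thus $FR\Psi K$ is a direct summand of $R\Psi FK$. The same argument for $F^{-1}$ and $FK$ shows that $R\Psi FK$ is a direct summand of $FR\Psi K$. Comparing dimensions of stalks, the first map is an isomorphism. ∎

**Lemma 2.**

(a) On a smooth variety, $\phi_\Phi(y)=0$ if $d\Phi(y)\neq0$.

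(b) In Lemma 1, suppose $\Phi_0=\Phi_1\circ\pi$, where $(\pi,u):Y\to Y_1\times U$ is smooth at $y$. Then $\phi_\Phi(y,b)=|U|\,\phi_{\Phi_1}(\pi y)$ if $u(y)=0$ and $b=0$. Otherwise $\phi_\Phi(y,b)=0$.

*Proof.* (a) Apply Lemma 1 with $Y$ a point, $U=k$ and $u=1$. It shows that $\phi_\Phi=0$ for the coordinate function on $\mathbb A^1$. Now use (V1).

(b) By (V1) and (V3), it suffices to treat $b(u)$ on $U\times DU$. Its weight vanishes away from the origin by (a). It then equals $|U|$ at the origin by (V4). ∎

Let $\operatorname{Rep}_l$ be the space of representations of $Q$ on $k^l=\bigoplus_i k^{l_i}$, and let $G_l=\prod_i GL_{l_i}$. Define
$$w(L)=\phi_{\operatorname{tr}W}(L),\qquad L\in\operatorname{Rep}_l(k).$$
By Lemma 2(a), a nilpotent $L$ with $w(L)\ne0$ is a $J$-module.

For example, take the oriented triangle with $W=\alpha_3\alpha_2\alpha_1$ and $l=(1,1,1)$. Lemma 2(b) gives $w=q$ when exactly one arrow is nonzero. Then (V4) gives $w=2q-q^2$ for the semisimple module.

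## 3. Characters of triangles

Compatibility of $\Lambda$ and $\tilde B$ gives
$$\Lambda(-\gamma+\tilde Be,-\gamma'+\tilde Be')=\Lambda(\gamma,\gamma')+\gamma\cdot e'-\gamma'\cdot e+\langle e',e\rangle-\langle e,e'\rangle .$$
Hence, for arbitrary vectors in $\mathbb Z^n$,
$$\mathsf x(\gamma,e)\,\mathsf x(\gamma',e')=v^{\Lambda(\gamma,\gamma')}q^{\gamma\cdot e'-\langle e,e'\rangle}\,\mathsf x(\gamma+\gamma',e+e').\tag{2}$$

For $L\in\operatorname{Rep}_l$, the space $\operatorname{Hom}_A(P,L)$ has dimension $[P]\cdot l$ and does not depend on $L$. We denote it by $\operatorname{Hom}(P,k^l)$.

Let $H(P,P')\subset\operatorname{Hom}_A(P,P')$ consist of the matrices whose entries involve only paths of length at most $r$. Given $l$, we take $r$ large enough for two conditions to hold:

* All the fixed maps under discussion lie in these spaces.
* As a matrix-valued function on $\operatorname{Rep}_l$, every path is a $k[\operatorname{Rep}_l]$-combination of parallel paths of length at most $r$.

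The second condition can be met because $k[\operatorname{Rep}_l]$ is noetherian. It implies that, for any $a:P'\to L$, composition with $a$ maps $H(P,P')$ onto $\operatorname{Hom}(P,\operatorname{im}a)$.

On the vector space
$$\operatorname{Rep}_l\times\operatorname{Hom}(P'_0,k^l)\times D\operatorname{Hom}(P'_1,k^l)\times H(P'_1,P'_0),$$
define
$$\Phi(L,a',b',\tilde g)=\operatorname{tr}W(L)+b'(a'\tilde g),\qquad \Omega(L,a',b')=\phi_\Phi(L,a',b',g).\tag{3}$$
The presentation $\tilde g$ is a variable when vanishing cycles are taken, and is set equal to $g$ afterwards.

The value $\Omega$ is independent of large $r$. Indeed, rewriting long paths in terms of short ones gives a smooth retraction that preserves $\Phi$, so (V1) applies.

Let $h\in\operatorname{Hom}_A(P_1,P'_0)$ and $\theta'\in D\operatorname{Hom}_A(P'_1,P_0)$. Define
$$Z(h,\theta')=\sum_{(L,a,a',b')}q^{-[P'_1]\cdot l}\,\Omega(L,a',b')\,\mathsf x(\gamma+\gamma',l).\tag{4}$$
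The sum is over isomorphism classes of quadruples such that:

* $L$ is a finite-dimensional nilpotent $A$-module, of dimension vector $l$;
* $(a,a'):P_0\oplus P'_0\to L$ is surjective, and $af+a'h=0$;
* $b'\in D\operatorname{Hom}(P'_1,L)$ satisfies $b'(a\,\cdot)=\theta'$.

For now this is a formal series, with finitely many terms for each $l$. Exchanging $M$ and $N$ defines $Z'(h',\theta)$.

**Lemma 3.**

(a) Suppose $\operatorname{Hom}(g,L/\operatorname{im}a')$ is surjective. Then $\Omega(L,a',b')=q^{[P'_1]\cdot l}w(L)$ if $a'g=0$ and $b'=0$. Otherwise $\Omega(L,a',b')=0$.

(b) Fix a triple $(L_1,a'_1,b'_1)$ and a representation $L_2$. On the direct sum of their underlying spaces, consider either of the following families of triples.

* (i) $L_1$ is a submodule with quotient $L_2$, we have $a'=a'_1$, and $b'$ extends $b'_1$.
* (ii) $L_2$ is a submodule with quotient $L_1$, the map $a'$ lifts $a'_1$, and $b'$ is pulled back from $b'_1$.

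The average of $\Omega$ over either family is $\Omega(L_1,a'_1,b'_1)\,w(L_2)$.

*Proof.* (a) The hypothesis says that $(a',\tilde g)\mapsto a'\tilde g$ has surjective differential. Apply Lemma 2(b).

(b) Let $\mathbb G_m$ scale the space $L_2$. The two families are the attracting and repelling fibres over the split point. Apply (V4) and (V3). ∎

## 4. The middle term

We first recall why (1) holds over any field. The space $\operatorname{Ext}^1(M,N)$ is the colimit of $\operatorname{Hom}(\operatorname{fib}(M\to T),N[1])$, computed in the derived category of $\Gamma$, over maps to objects $T$ with finite-dimensional total cohomology. The $T$ in degrees $\le0$ with $H^0T=\bar M$ are cofinal. For these, 3-Calabi–Yau duality gives $\operatorname{Hom}(T,N[1])=0$ and $\operatorname{Hom}(T,N[2])=D\mathbb E(N,M)$. The long exact sequence gives (1).

The space $\mathbb E(N,M)$ is a quotient of $\operatorname{Hom}_A(P'_1,P_0)$, so we may regard $D\mathbb E(N,M)$ as a space of functionals $\theta'$. Call a quadruple in (4) *critical* if $d\Phi(L,a',b',g)=0$. By Lemma 2(a), only critical quadruples contribute.

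**Proposition 4.** Critical quadruples exist only if $\theta'\in D\mathbb E(N,M)$. There is a linear bijection
$$\mathbb E(M,N)\oplus D\mathbb E(N,M)\to\operatorname{Ext}^1(M,N),\qquad(h,\theta')\mapsto\xi,$$
extending the inclusion in (1), with the following property. For a vector $c$ determined by $\theta'$, the critical quadruples for $(h,\theta')$ correspond bijectively to the quotients $E$ of $\bar R_\xi$, and
$$l=c+\underline{\dim}E,\qquad\operatorname{ind}R_\xi=\gamma+\gamma'-Bc.$$

*Proof.* **Step 1: critical points.** Let $\rho$ and $\pi$ run over the standard generators of $P'_1$ and $P'_0$. Write $g(\rho)=\sum_{\pi,p}g_{\rho\pi p}\,p\pi$, where $p$ runs over paths.

The functional $b'$ is a family of functionals $b_\rho\in DL$, each supported at the vertex of $\rho$. Likewise $\theta'=(\theta_\rho)$ with $\theta_\rho\in DP_0$. The last condition in (4) reads $b_\rho a=\theta_\rho$.

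Differentiating $\Phi$ in $b'$, $\tilde g$, $a'$ and each arrow $\alpha$ gives, for all $z\in L$:

* (c1) $a'g=0$;
* (c2) $b_\rho a'=0$ for all $\rho$;
* (c3) $\sum_{\rho,p}g_{\rho\pi p}\,b_\rho(pz)=0$ for all $\pi$;
* (c4) $(\partial_\alpha W)z+\sum_{\rho,\pi,\,p=p_2\alpha p_1}g_{\rho\pi p}\,b_\rho(p_2z)\,a'(p_1\pi)=0$.

By (c4), $L/\operatorname{im}a'$ is a $J$-module. Since $af+a'h=0$, it is a quotient of $\bar M$. By (c2), each $\theta_\rho$ therefore factors through $\bar M$. Condition (c3) then says exactly that $\theta'\in D\mathbb E(N,M)$.

Now fix such a $\theta'$. Let $K_1\subset P_0$ be the largest submodule killed by all the $\theta_\rho$. Put $C=P_0/K_1$, a quotient of $\bar M$, and $c=\underline{\dim}C$. Define linear maps $\kappa_\alpha:P_0\to P'_0$, factoring through $C$, by
$$\kappa_\alpha(z)=\sum_{\rho,\pi,\,p=p_2\alpha p_1}g_{\rho\pi p}\,\theta_\rho(p_2z)\,p_1\pi .$$
Let $K_0\subset P_0\oplus P'_0$ be generated by the images of $(f,h)$ and $(0,g)$, and by all elements $(0,\partial_\alpha W\,z')$ and $(\partial_\alpha W\,z,\kappa_\alpha z)$.

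A critical quadruple is determined by $K=\ker(a,a')$. By the equations above, the possible $K$ are exactly the submodules with finite-dimensional nilpotent quotient such that
$$K_0\subseteq K\subseteq K_1\oplus P'_0.\tag{5}$$

**Step 2: a triangle.** The algebra $\Gamma$ has generators $\alpha,\alpha^*,t_i$ of degrees $0,-1,-2$. With $t=\sum t_i$, its differential is given by $d\alpha^*=\partial_\alpha W$ and $dt=\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)$. Regard $M,N$ as the dg cones of $f,g$, so that $d\rho=g(\rho)$. Put $M'=\ker(M\to C)$. Then $M'\cong M$ in $\mathcal C$.

Define a continuous linear map $\kappa:M\to N$ of degree $1$ as follows. It is $0$ on the generators of $P_0$ and $h$ on those of $P_1$. For each generator $\zeta$ of $\Gamma$,
$$\kappa(\zeta z)=(-1)^{|\zeta|}\zeta\kappa(z)+\delta_\zeta(z).$$
Here the maps $\delta_\zeta$ factor through $M\to C$ and are given by
$$\delta_\alpha=0,\qquad\delta_{\alpha^*}=\kappa_\alpha,\qquad\delta_t(z)=-\sum_\rho\theta_\rho(z)\rho .$$

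Put $\varepsilon=d\kappa+\kappa d$. The recursion shows that $\varepsilon$ commutes with every $\alpha$ and $\alpha^*$, and that
$$\varepsilon(tz)-t\varepsilon(z)=-\sum_\rho\theta_\rho(z)g(\rho)+\sum_\alpha\big(\alpha\kappa_\alpha(z)-\kappa_\alpha(\alpha z)\big).$$
The last sum telescopes along each path to
$$\sum_{\rho,\pi,p} g_{\rho\pi p}\big(\theta_\rho(z)\,p\pi-\theta_\rho(pz)\,\pi\big).$$
Since $\theta'\in D\mathbb E(N,M)$, this equals $\sum_\rho\theta_\rho(z)g(\rho)$. So $\varepsilon$ is $\Gamma$-linear. It kills the generators of $M$ for degree reasons, and hence is zero.

On $M'$, the map $\kappa$ is graded $\Gamma$-linear. It therefore defines a class $\xi\in\operatorname{Ext}^1(M,N)$. The middle term is $R=M'\oplus N$, with differential $(z,z')\mapsto(dz,\kappa z+dz')$.

By construction, $H^0R$ is the completion of $K_1\oplus P'_0$ modulo the closure of $K_0$. There is an exact sequence
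$$\bar N\to H^0R\to\ker(\bar M\to C)\to0.\tag{6}$$
Thus $H^0R$ is finite-dimensional, and its quotients correspond to the submodules in (5).

**Step 3: the index.** Consider the standard resolution of graded modules
$$0\to\bigoplus_\zeta\Gamma\zeta\otimes C\to\Gamma\otimes C\to C\to0,$$
with tensor products over $k^n$. By Schanuel's lemma, $M'$ is graded projective of finite rank. Its top is as follows.

* In degree $0$, it has class $[P_0]-c+\sum_{i\to j}c_i\epsilon_j$.
* In degree $-1$, it is the top of $P_1$ together with $\bigoplus_\alpha\alpha^*\otimes C$.
* In degree $-2$, it is $t\otimes C$.

On the top of $R$, the differential sends $t\otimes z$ to
$$-\Big(\sum_\alpha\alpha^*\otimes\alpha z,\ \sum_\rho\theta_\rho(z)\rho\Big).$$
This map is injective, because no nonzero submodule of $C$ is killed by all the $\theta_\rho$. The generators of degree $-2$ therefore cancel, and $R$ is homotopy equivalent to the cone of a map in $\operatorname{add}\Gamma$. Consequently $\bar R_\xi=H^0R$. The alternating sum of the classes in the top gives $\operatorname{ind}R_\xi=\gamma+\gamma'-Bc$.

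**Step 4: bijectivity.** Restricting $\kappa$ to $\ker(M\to\bar M)$ shows that $\xi$ is linear in $(h,\theta')$. For $\theta'=0$, it is the image of $h$ under the inclusion in (1). So $\xi$ depends on $h$ only through its class in $\mathbb E(M,N)$.

If $\xi=0$, then $\dim\bar R_\xi=\dim\bar M+\dim\bar N$. By (6), $C=0$. Hence $\theta'=0$, and then the class of $h$ is zero. The map is injective, and it is bijective by (1). ∎

In particular, (4) is a finite sum.

## 5. Products

We prove Theorem B(4) and Theorem A(3). Write $e,e'$ for the dimension vectors of $E,E'$.

In $Z(0,0)$, condition (c2) and $\theta'=0$ force $b'=0$. Group the terms according to the nilpotent quotients $E=\operatorname{im}a$ of $P_0$ and $E'=L/E$ of $P'_0$.

For given $(E,E')$, the isomorphism classes are the orbits of a free action on the family in Lemma 3(b)(ii), with $L_1=E'$ and $L_2=E$. The acting group consists of the $q^{e\cdot e'}$ block-unipotent changes of basis. So there are $q^{[P'_0]\cdot e-\langle e',e\rangle}$ classes.

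By Lemma 3, the average of $\Omega$ over them is $q^{[P'_1]\cdot e'}w(E')w(E)$ if $g$ maps to zero in $E'$, and is $0$ otherwise. Since $w$ is supported on $J$-modules, (2) gives
$$Z(0,0)=\sum_{\bar M\twoheadrightarrow E,\ \bar N\twoheadrightarrow E'}w(E)w(E')\,q^{\gamma'\cdot e-\langle e',e\rangle}\,\mathsf x(\gamma+\gamma',e+e')=v^\lambda X_NX_M .$$
By symmetry, this proves B(4).

Next, $X_{R_h}$ is the sum of $w(L)\,\mathsf x(\gamma+\gamma',l)$ over the nilpotent quotients $(L,a,a')$ with $a'g=0$ and $af+a'h=0$. Average each coefficient over $h\in H(P_1,P'_0)$, which maps onto $\mathbb E(M,N)$ for large $r$.

This time put $E'=\operatorname{im}a'$ and $E=L/E'$. The proportion of $h$ with $af+a'h=0$ is $q^{-[P_1]\cdot e'}$ if $f$ maps to zero in $E$, and is $0$ otherwise. There are $q^{[P_0]\cdot e'-\langle e,e'\rangle}$ classes with given $(E,E')$. By (V4) and (V3), the average of $w$ over them is $w(E)w(E')$. Therefore
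$$q^{-d}\sum_{h\in\mathbb E(M,N)}X_{R_h}=\sum_{E,E'}w(E)w(E')\,q^{\gamma\cdot e'-\langle e,e'\rangle}\,\mathsf x(\gamma+\gamma',e+e')=v^{-\lambda}X_MX_N.$$
This proves A(3). ∎

## 6. Fourier duality

**Proposition 5.** For all $h:P_1\to P'_0$ and $h':P'_1\to P_0$,
$$\sum_{\theta'\in D\mathbb E(N,M)}\psi(\theta'(h'))\,Z(h,\theta')=\sum_{\theta\in D\mathbb E(M,N)}\psi(\theta(h))\,Z'(h',\theta).\tag{7}$$

*Proof.* We realize the two sides by two proper models of one generic fibre. Fix $l$, and let $S$ be the coefficient of $\mathsf x(\gamma+\gamma',l)$ on the left.

**Step 1.** By Proposition 4, we may sum over all $b'$ without constraint. Lemma 1 gives
$$S=\sum_{(L,a,a')}\phi^{\mathcal Y}_{\operatorname{tr}W}(L,a',g,ah'),\qquad\mathcal Y=\{(L,a',\tilde g,z):a'\tilde g+sz=0\}.$$
The sum is over the nilpotent quotients of dimension $l$ with $af+a'h=0$ and $a'g=0$.

**Step 2.** Let $\mathbf H$ be the product of the four spaces $H$ containing $f,g,h,h'$. Let $\mathcal X$ be the $\mathcal O$-scheme of tuples $(L,a,a',\tilde f,\tilde g,\tilde h,\tilde h')$ such that $L\in\operatorname{Rep}_l$, the map $(a,a')$ is surjective, the last four entries lie in $\mathbf H$, and
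$$a\tilde f+a'\tilde h=0,\qquad a'\tilde g+s\,a\tilde h'=0.$$
Consider the morphism
$$\mathcal X\times H(P'_1,P'_0)\to\mathcal Y,\qquad(\dots;g_1)\mapsto(L,\ a',\ \tilde g-sg_1,\ a'g_1+a\tilde h').$$
We claim that it is smooth. Use $\tilde g-sg_1$ as a coordinate in place of $\tilde g$. Over a point of $\mathcal Y$, one first chooses $a$ in an open subset of an affine space. One then solves
$$a\tilde f+a'\tilde h=0,\qquad a'g_1+a\tilde h'=z.$$
These equations are linear in $(\tilde f,\tilde h)$ and $(g_1,\tilde h')$. They have full rank because $(a,a')$ is surjective. This proves the claim.

By (V1), applied at $g_1=0$,
$$S=\sum_{(L,a,a')}\phi^{\mathcal X}_{\operatorname{tr}W}(L,a,a',f,g,h,h').$$

**Step 3.** The group $G_l$ acts freely on triples $(L,a,a')$ with $(a,a')$ surjective. The quotient is a framed quiver moduli space, projective over $\operatorname{Rep}_l/\!/G_l$ [Ki]. Its fibre over $0$ consists of the nilpotent quotients. Hence
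$$\mathcal X/G_l\to\mathcal B=(\operatorname{Rep}_l/\!/G_l\times\mathbf H)_{\mathcal O}$$
is proper. By (V1) and Hilbert's Theorem 90, $S$ is the sum of $\phi^{\mathcal X/G_l}_{\operatorname{tr}W}$ over the $k$-points above $(0,f,g,h,h')$.

The right side of (7) has the same description, with $\mathcal X$ replaced by
$$\mathcal X':\qquad a\tilde f+s\,a'\tilde h=0,\qquad a'\tilde g+a\tilde h'=0.$$
On generic fibres, $a\mapsto sa$ is a $G_l$-equivariant isomorphism $\mathcal X\to\mathcal X'$. It lies over $\mathcal B$ and preserves $\operatorname{tr}W$. Now (V2) proves (7). ∎

The right side of (7) depends on $h$ only through its class in $\mathbb E(M,N)$. By Fourier inversion, so does $Z(h,\theta')$. Using Proposition 4, we may therefore write $\xi=(h,\theta')$ and $\eta=(h',\theta)$, and set $Z_\xi=Z(h,\theta')$ and $Z'_\eta=Z'(h',\theta)$. Define the perfect pairing
$$(\xi,\eta)=\theta'(h')-\theta(h).\tag{8}$$
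Fourier inversion of (7) in $h$ gives B(5).

Proposition 4 gives the expansion in B(2), with $\beta_\xi=-\gamma-\gamma'+\tilde Bc$. If $\mathbb E(N,M)=0$, then $\operatorname{Hom}(g,E)$ is surjective for every quotient $E$ of $\bar M$. Lemma 3(a) then gives $Z_\xi=X_{R_\xi}$. This completes B(2).

## 7. The Laurent property and cluster monomials

Let $\mathcal T_i$ be the torus of the seed obtained by mutation at $i$. We use the Berenstein–Zelevinsky theorem
$$\mathcal U=\mathcal T\cap\bigcap_{i\le n}\mathcal T_i$$
[BZ, Theorem 5.1]. Its proof applies to a numerical parameter; compare [GY, Chapter 2].

### Proof of B(1) and A(1)

We describe mutation as conjugation by a quantum dilogarithm, following [FG, KS, Na]. Fix $i$ and put $y=X^{\tilde B\epsilon_i}$. The series
$$\mathbb D(y)=\sum_{j\ge0}\frac{\mathsf x(0,j\epsilon_i)}{|GL_j(k)|}=\sum_{j\ge0}\frac{v^jy^j}{(q-1)\cdots(q^j-1)}$$
satisfies $\mathbb D(qy)=(1+vy)\mathbb D(y)$. Also $yX^\beta=q^{\beta_i}X^\beta y$. So conjugation by $\mathbb D$ defines an automorphism of the fraction field, fixing $X^{\epsilon_j}$ for $j\ne i$.

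The mutated variable is $X^\beta(1+v^{-1}y)$, where $\beta=-\epsilon_i+[-\tilde B\epsilon_i]_+$. Conjugation sends it to $X^\beta$, and hence maps $\mathcal T_i$ onto $\mathcal T$. It remains to show that $\mathbb DZ_\xi\mathbb D^{-1}$ is a Laurent polynomial.

Put $\mathbf P_j=P_j\oplus P'_j$. Consider triples $(L,\mathbf a,\mathbf b)$ with $L$ nilpotent, $\mathbf a=(a,a'):\mathbf P_0\to L$ arbitrary, and $\mathbf b=(b,b')\in D\operatorname{Hom}(\mathbf P_1,L)$. Give such a triple the weight
$$\mu=\Omega(L,a',b')\cdot\psi\big(b(af+a'h)\big)\cdot\mathbf 1_{b'(a\,\cdot)=\theta'}.$$
For a class $\mathcal S$ of triples, define
$$Z_{\mathcal S}=\sum_l\frac{\mathsf m(l)}{|G_l(k)|}\sum_{\text{triples in }\mathcal S\text{ on }k^l}\mu,\qquad\mathsf m(l)=q^{-[\mathbf P_1]\cdot l}\,\mathsf x(\gamma+\gamma',l).$$
Summing over $b$ shows that the class of triples with $\mathbf a$ surjective gives $Z_\xi$.

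Lemma 3(b) also holds for $\mu$ and the corresponding families of triples $(L,\mathbf a,\mathbf b)$, because the last two factors of $\mu$ are constant on each family. For the simple module $S_i$, we have $w(S_i^j)=1$, since $Q$ has no loops. By (2),
$$\mathsf x(0,j\epsilon_i)\,\mathsf m(l)=q^{j[\mathbf P_1]_i-\langle j\epsilon_i,l\rangle}\,\mathsf m(l+j\epsilon_i),$$
$$\mathsf m(l)\,\mathsf x(0,j\epsilon_i)=q^{j[\mathbf P_0]_i-\langle l,j\epsilon_i\rangle}\,\mathsf m(l+j\epsilon_i).$$
These two powers of $q$ are the sizes of the families (i) and (ii) with $L_2=S_i^j$, divided by $q^{jl_i}$. In either case, the number of choices of the underlying subspace is
$$\frac{|G_{l+j\epsilon_i}(k)|}{|G_l(k)|\,|GL_j(k)|\,q^{jl_i}}.$$

Let $\mathcal S$ be the class of triples with $\operatorname{coker}\mathbf a$ supported at $i$. Let $\mathcal S'\subset\mathcal S$ consist of those with no submodule $S_i$ killed by $\mathbf b$. We count $\mathcal S$ in two ways.

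* Filtering by $\operatorname{im}\mathbf a$ and using family (i) gives $Z_{\mathcal S}=\mathbb DZ_\xi$.
* Filtering by the largest submodule supported at $i$ and killed by $\mathbf b$, and using family (ii), gives $Z_{\mathcal S}=Z_{\mathcal S'}\mathbb D$.

Thus $\mathbb DZ_\xi\mathbb D^{-1}=Z_{\mathcal S'}$. Since $Z_\xi$ is a finite sum, the coordinates $l_j$ with $j\ne i$ are bounded on the support of this series. The definition of $\mathcal S'$ forces
$$l_i\le\sum_{i\to j}l_j+[\mathbf P_1]_i.$$
So the series is finite. This proves B(1). Taking $N=0$ gives A(1). ∎

### Proof of B(3) and A(2)

The next lemma is in the spirit of Qin's support arguments [Qi].

**Lemma 6.** Let $Y$ be a quantum cluster monomial, expanded in $\mathcal T$.

(a) Its Newton polytope is that of the corresponding classical monomial, and its vertex coefficients are $1$.

(b) If $Z\in\mathcal U$ has all its exponents in this polytope, then $Z\in\mathbb CY$.

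*Proof.* A linear form $\delta$ with $\mathbb Q$-independent coordinates defines a valuation on the fraction field of $\mathcal T$, by taking the least value of $\delta$ on exponents. It also defines a multiplicative leading term.

Let $X_t^\beta$ be the normalized monomials of a seed $t$. We claim that the leading term of $X_t^\beta$ is $X^{G_t\beta}$, for some $G_t\in GL_m(\mathbb Z)$. This follows by induction on mutations. A new variable is a sum of two distinct normalized monomials, and exactly one supplies its leading term. Normalizations are preserved because the leading terms obey the same commutation relations as the variables. The recursion for $G_t$ is the same in the classical case. This proves (a).

For (b), write $Y=X_t^\beta$. Define a valuation $\nu$ as above from a form $\delta$, but in the seed $t$. By the claim with the seeds exchanged, $\nu$ takes $\mathbb Q$-independent values on the initial variables. So on $\mathcal T$, too, it is the minimum of a linear form on exponents. The hypothesis gives $\nu(Z)\ge\nu(Y)$.

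Since $Z\in\mathcal U$, it has a Laurent expansion in the seed $t$. Every exponent $\beta'$ in that expansion satisfies $\delta(\beta')\ge\delta(\beta)$. The same holds for $-\delta$, so $\beta'=\beta$. ∎

Suppose that $R_\xi$ represents a cluster monomial. Let $\Pi$ be the convex hull of the dimension vectors of quotients of $\bar R_\xi\otimes\bar k$.

At a vertex of $\Pi$, the Grassmannian is a single point. Indeed, the sum and intersection of two corresponding submodules must both have the extremal dimension vector, so the submodules coincide. Hence the classical character has Newton polytope $-\operatorname{ind}R_\xi+\tilde B\Pi$.

Let $Y$ be the corresponding quantum cluster monomial. Choose its frozen factor so that its polytope is $\beta_\xi+\tilde B\Pi$. By B(1), B(2) and Lemma 6, $Z_\xi$ is a scalar multiple of $Y$. The scalar is the coefficient of $X^{\beta_\xi}$, which comes from the single quadruple with $L=C$ and $a'=0$.

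At this quadruple, $b'$ kills no nonzero submodule of $C$. So $\tilde g\mapsto b'(\,\cdot\,\tilde g)$ maps $H(P'_1,P'_0)$ onto $D\operatorname{Hom}(P'_0,C)$. Lemma 2(b), with $a'$ as the linear variable, gives $\Omega=q^{[P'_0]\cdot c}w(C)$. Therefore
$$Z_\xi=w(C)\,v^{\langle c,c\rangle+(\gamma'-\gamma)\cdot c}\;Y.\tag{9}$$
This proves B(3). Taking $N=0$ gives $C=0$ and proves A(2). Theorems A, B and C are now proved. ∎

## 8. The acyclic case

Let $Q$ be acyclic, so that $W=0$. Take $m=n$, so that $Q$ plays the role of the quiver $\widetilde Q$ of [CDZ]. Let $M,N$ be modules of dimension vectors $\mathbf m,\mathbf n$, with $f,g$ injective. Then
$$\mathbb E(M,N)=\operatorname{Ext}^1_A(M,N),\qquad D\mathbb E(M,N)=\operatorname{Hom}(N,\tau M)=\operatorname{Hom}(\tau^-N,M).$$

As in [CDZ], define $\mathbf u^*$ by $\mathbf u^*\cdot e=\langle\mathbf u,e\rangle$, and put ${}^*\mathbf u=\mathbf u^*-B\mathbf u$. Thus $\gamma=\mathbf m^*$ and $\gamma'=\mathbf n^*$. For a module $N'$ and an injective $I$, of dimension vectors $\mathbf n'$ and $\mathbf i$, they set
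$$X_{N'\oplus I[-1]}=\sum_{\mathbf u}|\operatorname{Gr}_{\mathbf u}N'|\;v^{-\langle\mathbf u,\mathbf n'-\mathbf u-\mathbf i\rangle}X^{-\mathbf u^*-{}^*(\mathbf n'-\mathbf u-\mathbf i)},$$
where $\operatorname{Gr}_{\mathbf u}$ parametrizes submodules. In this section that symbol has their meaning.

For $\theta:N\to\tau M$, let $M^\theta\subset M$ be the image of the adjoint map $\tau^-N\to M$. Put $\mathbf k=\underline{\dim}M^\theta$ and $I_\theta=\tau M^\theta/\operatorname{im}\theta$.

Right exactness of $\tau^-$ gives $\tau^-I_\theta=0$, so $I_\theta$ is injective. Also $\operatorname{Hom}(M^\theta,A)=0$. It follows that $\operatorname{coker}\theta\cong\tau(M/M^\theta)\oplus I_\theta$, and that $M/M^\theta$ has the same maximal projective summand as $M$. So $(M/M^\theta,\ker\theta,I_\theta)$ is the triple denoted $(A,D,I)$ in [CDZ, Theorem 7.4]. The term attached to it there is
$$T_\theta=v^{\Lambda(\mathbf k^*,(\mathbf m+\mathbf n)^*)+\langle\mathbf k,\mathbf n\rangle}\,X_{M/M^\theta}\,X_{\ker\theta\oplus I_\theta[-1]}.$$

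**Proposition 7.** For every $h\in\operatorname{Ext}^1_A(M,N)$,
$$v^\lambda X_{R_h}=\sum_{\theta\in\operatorname{Hom}(N,\tau M)}\psi(\theta(h))\,T_\theta.\tag{10}$$
Moreover, $\sum_{\theta'}Z(h,\theta')=X_{R_h}$ and $v^\lambda Z'(0,\theta)=T_\theta$.

*Proof.* Fix submodules $M_0\subset M$ and $N_0\subset N$, with quotients $E$ and $E'$. Count the submodules of $R_h$ that meet $N$ in $N_0$ and map onto $M_0$. There are $|\operatorname{Hom}(M_0,E')|$ of them if $h$ vanishes in $\operatorname{Ext}^1_A(M_0,E')$, and none otherwise. By Auslander–Reiten duality, this number is
$$q^{\langle\mathbf m-e,e'\rangle}\sum_{\theta\in\operatorname{Hom}(E',\tau M_0)}\psi(\theta(h)).$$

A map $\theta:N\to\tau M$ lies in the subspace $\operatorname{Hom}(E',\tau M_0)$ exactly when $N_0\subset\ker\theta$ and $M_0\supset M^\theta$. By (2), the coefficient of $\psi(\theta(h))$ in $v^\lambda X_{R_h}$ is therefore
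$$\Big(\sum_{M_0\supset M^\theta}\mathsf x(\gamma,e)\Big)\Big(\sum_{N_0\subset\ker\theta}\mathsf x(\gamma',e')\Big).$$
Again by (2), the first factor is $v^{\Lambda(\mathbf k^*,\mathbf m^*)}X_{M/M^\theta}X^{-\mathbf k^*}$. With $\mathbf u=\underline{\dim}N_0$, we also have
$$X^{-\mathbf k^*}\mathsf x(\gamma',e')=v^{\Lambda(\mathbf k^*,\mathbf n^*)+\langle\mathbf k,\mathbf n\rangle}\cdot v^{-\langle\mathbf u,e'-\tau\mathbf k\rangle}X^{-\mathbf u^*-{}^*(e'-\tau\mathbf k)}.$$
Here we used $\langle\mathbf u,\tau\mathbf k\rangle=-\langle\mathbf k,\mathbf u\rangle$ and ${}^*(\tau\mathbf k)=-\mathbf k^*$. Since $\underline{\dim}\ker\theta-\underline{\dim}I_\theta=\mathbf n-\tau\mathbf k$, the product is $T_\theta$. This proves (10).

When $\Phi_0=0$, the nearby cycles on $\mathcal Y$ in Lemma 1 are the Verdier specialization, along $Y\times0$, of the constant sheaf on the graph of $-u$. On the zero section, a specialization restricts to the original sheaf [Ve, §8, (SP5)]. Hence $\phi_0^{\mathcal Y}(y,0)=1$ whenever $u(y)=0$.

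Step 1 of Proposition 5, with $h'=0$, now gives $\sum_{\theta'}Z(h,\theta')=X_{R_h}$. Comparing (7) with (10) gives $v^\lambda Z'(0,\theta)=T_\theta$. ∎

In Theorem C, take $V=\{(0,\theta)\}$. Then $\dim V=d$ and $V^\perp=\{h=0\}$. By Proposition 7, the theorem becomes
$$(q^d-1)X_MX_N=v^\lambda\sum_{h\ne0}X_{R_h}+\sum_{\theta\ne0}T_\theta.$$
This is [CDZ, Theorem 7.4]. For $M=P[1]$, the same computation with $\mathbf k=\mathbf m=-\underline{\dim}P$ gives the first formula of [CDZ, Theorem 5.7].

The proof of (10) uses only heredity, Auslander–Reiten duality and (2). It therefore holds for acyclic valued quivers as well, with $\gamma\cdot e$ read as $\langle\mathbf m,e\rangle$. The valued form of [CDZ, Theorem 7.4] follows by evaluating (10) at $h=0$ and summing it over all $h$.
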